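\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mf}{\mathfrak}
\newcommand{\vep}{\varepsilon}
\newcommand{\Pd}{\widehat P_d^-}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\gr}{gr}

\title[A short proof of the PBW theorem]{A Short Proof of the PBW Theorem for Affine Periplectic Brauer Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chen and Peng that the regular monomials form a basis of the affine periplectic Brauer algebra $\Pd$. A partial supertrace turns the polynomial generators into a diagonal matrix, and linear independence is then read off from one matrix entry for each Brauer diagram. The proof uses only the defining relations and linear algebra. It also shows that $\Pd$ acts faithfully on $\bigoplus_m V^{\otimes (m+d)}$ for $V=\C^{n|n}$ and any fixed $n\geq d$.
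\end{abstract}

\maketitle

\let\thefootnote\relax\footnotetext{{\em Key words:} Affine periplectic Brauer algebra, Poincar\'e--Birkhoff--Witt basis, Jucys--Murphy elements, partial supertrace.}

\section{Introduction}

\subsection{}
The periplectic Lie superalgebra $\mf p(n)$ consists of the endomorphisms of $V=\C^{n|n}$ that preserve an odd non-degenerate bilinear form. Its centralizer on $V^{\otimes d}$ is described by a signed version $A_d$ of the Brauer algebra \cite{Br}. This algebra was found by Moon \cite{Mo} and studied by means of diagrams in \cite{KT,Co}.

\subsection{}
Adjoining commuting generators $y_1,\dots,y_d$ to $A_d$, on the model of Nazarov's work \cite{Na1}, gives the {\em affine periplectic Brauer algebra} $\Pd$. It was introduced by Chen and Peng \cite{CP} and independently in \cite{B+9a}. The basic structural result is a Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 5.1]{CP}: the regular monomials, which are Brauer diagrams with any number of dots at one prescribed end of each edge, form a basis of $\Pd$.

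We know of three earlier approaches. Chen and Peng follow \cite{Na1}. They map $\Pd$ to $A_{m+d}$ by shifted Jucys--Murphy elements, expand the image in diagrams, separate leading from non-leading terms, and recover a monomial from a leading term by two tracing algorithms. Balagovi\'c et al.\ \cite{B+9b} treat the corresponding supercategory. They construct an action from a Casimir-like element and analyze it on a Verma module of $\mf p(n)$ with its PBW filtration, where $n$ grows with the number of dots. Barbier and Schelstraete \cite{BS} reprove the theorem for the supercategory by developing a monoidal rewriting theory and resolving a list of critical branchings.

\subsection{}
The purpose of this note is to give a simpler proof for $\Pd$. Let $\Pd$ act on $V^{\otimes m}\otimes V^{\otimes d}$ through $A_{m+d}$. Contract each of the first $m$ factors against the matrix
$$T=\operatorname{diag}(t_1,\dots,t_n\,|\,t_1,\dots,t_n).$$
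Since $\Str T=0$, a term survives only if each of these $m$ factors is acted on by some letter $y_j$. Hence words with fewer than $m$ such letters vanish, and in a word with exactly $m$ of them each $y_j$ is replaced by $T$ acting on the $j$-th remaining factor (Lemma \ref{lem:trace}). A suitable matrix entry of a regular monomial is then $\pm t_1^{k_1}\cdots t_d^{k_d}$, where $k_p$ is the number of dots on the $p$-th edge. Linear independence follows at once.

No Lie superalgebra, enveloping algebra, analysis of leading diagrams or confluence check is needed. We do not assume the basis theorem for $A_d$, which comes out as the case of degree zero.

\subsection{}
Several ingredients are known, and we include brief proofs of them. The tensor representation is due to Moon \cite{Mo}, the Jucys--Murphy relations to Coulembier \cite[Section 6]{Co}, and the maps to $A_{m+d}$ to \cite{Na1,CP}. Our spanning argument condenses the one in \cite{Na1,CP}. Those papers also use the fact that fewer than $m$ dots cannot reach all $m$ extra strands.

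Giving each edge of a Brauer diagram its own basis vector is a classical device. Detecting dots by monomials in diagonal variables is the idea of the generic Verma module in \cite{BCK,RS}. Extracting a leading term from an $m$-fold tensor product by discarding tensors with an identity factor is familiar from PBW theorems for enveloping algebras and Yangians; see, e.g., \cite{Na2}. Our contribution is to combine these ideas in the exact trace formula of Lemma \ref{lem:trace}, which replaces the main part of the earlier proofs.

\subsection{}
Section \ref{sec:alg} contains the definition of $\Pd$ and some identities in $A_d$. The tensor product representations and the trace formula are in Section \ref{sec:tensor}. The basis theorem is stated and proved in Section \ref{sec:pbw}.

\subsection{}
We work over $\C$. Permutations are composed as functions, and $s_{ij}\in\mf S_d$ is the transposition of $i$ and $j$. The parity of a homogeneous element $v$ is written $|v|$.

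\section{Affine periplectic Brauer algebras}\label{sec:alg}

\subsection{Generators and relations}

\begin{df}[{\cite[Definition 3.1]{CP}}]
For $d\geq1$, the algebra $\Pd$ has generators $s_a,\vep_a$ $(1\leq a<d)$ and $y_j$ $(1\leq j\leq d)$, and the following relations, for all indices for which they make sense.
\begin{itemize}
\item[(P.1)] $s_a^2=1$.
\item[(P.2)] (a) $s_as_b=s_bs_a$ if $|a-b|>1$; \ (b) $s_as_{a+1}s_a=s_{a+1}s_as_{a+1}$;\\
(c) $s_ay_j=y_js_a$ if $j\neq a,a+1$.
\item[(P.3)] $\vep_a^2=0$.
\item[(P.4)] $\vep_1y_1^k\vep_1=0$ for $k\geq1$.
\item[(P.5)] (a) $s_a\vep_b=\vep_bs_a$ and $\vep_a\vep_b=\vep_b\vep_a$ if $|a-b|>1$;\\
(b) $\vep_ay_j=y_j\vep_a$ if $j\neq a,a+1$; \ (c) $y_iy_j=y_jy_i$.
\item[(P.6)] (a) $s_a\vep_a=\vep_a=-\vep_as_a$;\\
(b) $s_a\vep_{a+1}\vep_a=-s_{a+1}\vep_a$ and $\vep_a\vep_{a+1}s_a=\vep_as_{a+1}$;\\
(c) $\vep_{a+1}\vep_as_{a+1}=-\vep_{a+1}s_a$ and $s_{a+1}\vep_a\vep_{a+1}=s_a\vep_{a+1}$;\\
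(d) $\vep_{a+1}\vep_a\vep_{a+1}=-\vep_{a+1}$ and $\vep_a\vep_{a+1}\vep_a=-\vep_a$.
\item[(P.7)] $s_ay_a-y_{a+1}s_a=\vep_a-1$ and $y_as_a-s_ay_{a+1}=-\vep_a-1$.
\item[(P.8)] $\vep_a(y_a-y_{a+1})=\vep_a$ and $(y_a-y_{a+1})\vep_a=-\vep_a$.
\end{itemize}
The {\em periplectic Brauer algebra} $A_d$ is defined by the generators $s_a,\vep_a$ and those relations that involve no $y_j$.
\end{df}

We denote elements and their images under the natural maps $\C\mf S_d\to A_d\to\Pd$ by the same symbols. For $i\neq j$ put $\vep_{ij}=\sigma\vep_1\sigma^{-1}$, where $\sigma(1)=i$ and $\sigma(2)=j$. By (P.5)(a) this does not depend on the choice of $\sigma$. Thus $\tau\vep_{ij}\tau^{-1}=\vep_{\tau(i)\tau(j)}$ for all $\tau\in\mf S_d$.

\begin{lemma}\label{lem:eps}
In $A_d$ we have $\vep_{a,a+1}=\vep_a$ and, for distinct indices $i,j,k,l$,
\begin{gather}
s_{ij}\vep_{ij}=\vep_{ij}=-\vep_{ij}s_{ij}=-\vep_{ji},\qquad
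\vep_{ij}\vep_{kl}=\vep_{kl}\vep_{ij},\label{eq:two}\\
\vep_{ki}\vep_{ij}=s_{kj}\vep_{ij},\qquad
\vep_{ij}\vep_{ki}=\vep_{ij}s_{kj}.\label{eq:three}
\end{gather}
\end{lemma}

\begin{proof}
By (P.6)(b),(c) we have $\vep_as_{a+1}s_a=\vep_a\vep_{a+1}=s_{a+1}s_a\vep_{a+1}$. So conjugation by $s_as_{a+1}$ takes $\vep_a$ to $\vep_{a+1}$, and $\vep_{a,a+1}=\vep_a$ by induction. By conjugation, each remaining identity need only be checked for one choice of indices. Then \eqref{eq:two} follows from (P.6)(a) and (P.5)(a). For $(k,i,j)=(1,2,3)$, relations (P.6)(c),(a) give
$$\vep_1\vep_2=s_2s_1\vep_2=s_2s_1s_2\vep_2,\qquad
\vep_2\vep_1=-\vep_2s_1s_2=\vep_2s_2s_1s_2,$$
which is \eqref{eq:three}.
\end{proof}

\subsection{Brauer diagrams}
A {\em Brauer diagram} is a partition of the upper vertices $1,\dots,d$ and the lower vertices $1',\dots,d'$ into $d$ pairs, called edges. An edge is {\em horizontal} if its ends lie in the same row, and {\em vertical} otherwise. For $0\leq 2r\leq d$ put
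$$E_r=\vep_1\vep_3\cdots\vep_{2r-1},\qquad E_0=1.$$
The diagram of $E_r$ has the edges $\{2p-1,2p\}$ and $\{(2p-1)',(2p)'\}$ for $p\leq r$, and $\{i,i'\}$ for $i>2r$. The diagram of the expression $\sigma E_r\tau^{-1}$, where $\sigma,\tau\in\mf S_d$, is obtained from it by renaming each $i$ as $\sigma(i)$ and each $i'$ as $\tau(i)'$. Every Brauer diagram arises in this way.

\begin{lemma}\label{lem:diagram}
The element $\sigma E_r\tau^{-1}\in A_d$ is determined up to sign by its diagram.
\end{lemma}

\begin{proof}
The diagram determines $r$. So it suffices to show that $\sigma E_r\tau^{-1}=\pm E_r$ when $(\sigma,\tau)$ stabilizes the diagram of $E_r$. The stabilizer is generated by three kinds of moves: permuting the vertical edges, exchanging the ends of a horizontal edge, and exchanging two horizontal edges in one row. The first kind fixes $E_r$, and the second changes at most its sign by \eqref{eq:two}. For the third, let $X=\vep_{ij}\vep_{kl}=-\vep_{lk}\vep_{ij}$. By \eqref{eq:three},
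$$s_{jl}X=\vep_{li}X=-\vep_{il}X=-s_{ik}X.$$
Hence $s_{ik}s_{jl}X=-X$. The same computation on the right gives $Xs_{ik}s_{jl}=-X$.
\end{proof}

For each Brauer diagram $\gamma$ we fix either sign and denote the resulting element again by $\gamma$. The usual diagram elements of \cite{KT,Co,CP} correspond to one such choice, since they multiply by concatenation up to sign. The choice plays no role below.

\section{Tensor product representations}\label{sec:tensor}

\subsection{Jucys--Murphy elements}
In $A_N$ put $\Omega_{ij}=s_{ij}+\vep_{ij}$ and $z_j=\sum_{i<j}\Omega_{ij}$.

\begin{prop}[{cf.\ \cite[Section 6]{Co}, \cite[Theorem 4.3]{CP}}]\label{prop:pi}
For each $m\geq0$ there is a homomorphism $\pi_m:\Pd\to A_{m+d}$ with
$s_a\mapsto s_{m+a}$, $\vep_a\mapsto\vep_{m+a}$ and $y_j\mapsto z_{m+j}$.
\end{prop}

\begin{proof}
It suffices to show that the $z_j$ satisfy the relations involving the $y_j$, with (P.4) holding at every index $a$. By \eqref{eq:three},
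$$\Omega_{ki}\vep_{ij}=(s_{ki}+s_{kj})\vep_{ij},\qquad
\Omega_{ik}\vep_{ij}=(s_{ki}-s_{kj})\vep_{ij},$$
and likewise with $\vep_{ij}$ on the left. Exchanging $i$ and $j$ and comparing, we find that
\begin{equation}\label{eq:kill}
\Omega_{ki}-\Omega_{kj}\ \text{ and }\ \Omega_{ik}+\Omega_{jk}\ \text{ annihilate $\vep_{ij}$ on both sides.}
\end{equation}

Let $j\neq a,a+1$. Conjugation by $s_a$ permutes the summands of $z_j$, which gives (P.2)(c). The element $\vep_a$ commutes with every summand other than $\Omega_{aj}$ and $\Omega_{a+1,j}$. These two occur together, so \eqref{eq:kill} gives (P.5)(b). If $i<j$, then $z_i$ lies in the subalgebra generated by the $s_a,\vep_a$ with $a\leq j-2$, and (P.5)(c) follows. Next, by definition,
$$z_{a+1}=s_az_as_a+s_a+\vep_a,\qquad
z_a-z_{a+1}=\sum_{k<a}(\Omega_{ka}-\Omega_{k,a+1})-s_a-\vep_a.$$
With (P.6)(a), the first equality gives (P.7). With (P.6)(a), (P.3) and \eqref{eq:kill}, the second gives (P.8). Finally, (P.8) and (P.5)(c) imply
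$$\vep_af(z_a-1)\vep_a=\vep_af(z_{a+1})\vep_a=\vep_af(z_a+1)\vep_a$$
for every polynomial $f$. Each power $x^k$ has the form $f(x+1)-f(x-1)$, so $\vep_az_a^k\vep_a=0$.
\end{proof}

\subsection{The action on tensor space}
Fix $n\geq d$. Let $V=\C^{n|n}$ have the basis $e_p$, $p\in I=\{1,\dots,n,\bar1,\dots,\bar n\}$, where the barred indices are the odd ones and $\bar{\bar p}=p$. Put $\omega=\sum_{p\in I}e_p\otimes e_{\bar p}$, and define two even operators on $V\otimes V$ by
\begin{equation}\label{eq:ops}
s(e_p\otimes e_q)=(-1)^{|p||q|}e_q\otimes e_p,\qquad
\vep(e_p\otimes e_q)=(-1)^{|p|}\delta_{p,\bar q}\,\omega.
\end{equation}
These are the transposes of the operators in \cite{CP}, where a right action is used.

\begin{prop}[{cf.\ \cite{Mo}}]\label{prop:psi}
For each $N$ there is a homomorphism $\psi:A_N\to\End(V^{\otimes N})$ under which $s_a$ and $\vep_a$ act as $s$ and $\vep$ on the factors $a,a+1$.
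\end{prop}

\begin{proof}
The $s_a$ give the usual signed permutation action of $\mf S_N$, and (P.5)(a) is clear. Relations (P.3) and (P.6)(a) follow from $\vep\omega=0$, $s\omega=\omega$ and $\vep s=-\vep$. For the others we may take $N=3$. The operator $\theta=s_1s_2$ moves the last factor to the front, so $\theta\vep_1=\vep_2\theta$. As $\omega$ is odd, \eqref{eq:ops} gives
$$\theta(\omega\otimes e_p)=(-1)^{|p|}e_p\otimes\omega=-\vep_2(\omega\otimes e_p),\qquad
\vep_1(e_p\otimes\omega)=(-1)^{|p|}\omega\otimes e_p.$$
Therefore $\vep_2\vep_1=-\theta\vep_1=-\vep_2\theta$ and $\vep_1\vep_2=\theta^{-1}\vep_2=\vep_1\theta^{-1}$. These are (P.6)(b),(c), and they imply (P.6)(d).
\end{proof}

\subsection{A partial supertrace}
Identify $\End(V^{\otimes N})$ with the superalgebra $\End(V)^{\otimes N}$ by the usual sign rule, and write $B^{(i)}$ for $B\in\End(V)$ placed in the $i$-th slot. Let $e_{pq}$ be the matrix units, and write $s+\vep=\sum_{p,q\in I}e_{pq}\otimes B_{pq}$. Conjugating by permutations, we get
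\begin{equation}\label{eq:Omega}
\psi(\Omega_{ij})=\sum_{p,q\in I}e_{pq}^{(i)}B_{pq}^{(j)}.
\end{equation}
We need only the diagonal coefficients, which by \eqref{eq:ops} are $B_{pp}=(-1)^{|p|}(e_{pp}+e_{\bar p\bar p})$.

Given $t_1,\dots,t_n\in\C$, put $t_{\bar p}=t_p$ and $T=\sum_{p\in I}t_pe_{pp}$. Define a linear form on $\End(V)$ by $\varphi(B)=\frac12\Str(TB)$, that is, $\varphi(e_{pq})=\frac12(-1)^{|p|}\delta_{pq}t_p$. Then
\begin{equation}\label{eq:phi}
\varphi(1)=0,\qquad \varphi(e_{pq})=0\ \text{ for }p\neq q,\qquad
\sum_{p\in I}\varphi(e_{pp})B_{pp}=T.
\end{equation}
Applying $\varphi$ in the first $m$ slots gives a linear map
$$\Phi_m=(\varphi^{\otimes m}\otimes\mathrm{id})\circ\psi\circ\pi_m:\ \Pd\longrightarrow\End(V^{\otimes d}).$$

The {\em degree} of a word $x$ in the generators of $\Pd$ is the number of its letters of the form $y_j$. Let $x(T)$ be the operator on $V^{\otimes d}$ obtained from the word $x$ by substituting $\psi(s_a),\psi(\vep_a),T^{(j)}$ for $s_a,\vep_a,y_j$.

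\begin{lemma}\label{lem:trace}
If $\deg x<m$, then $\Phi_m(x)=0$. If $\deg x=m$, then $\Phi_m(x)=m!\,x(T)$.
\end{lemma}

\begin{proof}
By \eqref{eq:Omega},
$$\psi\pi_m(y_j)=\sum_{i=1}^m\sum_{p,q\in I}e_{pq}^{(i)}B_{pq}^{(m+j)}+1^{\otimes m}\otimes\psi(z_j).$$
The last summand has the identity in each of the first $m$ slots, and so do $\psi\pi_m(s_a)$ and $\psi\pi_m(\vep_a)$. Expand the product $\psi\pi_m(x)$. In each term, each letter $y_j$ of $x$ puts a matrix unit into at most one of the first $m$ slots. Since $\varphi(1)=0$, the term contributes nothing unless all these slots receive one. This proves the first claim.

If $\deg x=m$, the letters must therefore be assigned to the slots bijectively, which can be done in $m!$ ways. Fix one of them. Each of the $m$ slots now holds a single matrix unit, and by \eqref{eq:phi} only diagonal units contribute. The operators $e_{pp}$ and $B_{pp}$ are even, so no signs arise. Summing over the diagonal units replaces each letter $y_j$ by $\sum_p\varphi(e_{pp})B_{pp}^{(j)}=T^{(j)}$. So each bijection contributes $x(T)$.
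\end{proof}

\section{The PBW basis theorem}\label{sec:pbw}

\subsection{Regular monomials}
Distinguish one end of each edge of a Brauer diagram $\gamma$: the upper end of a vertical edge, the left end of an upper horizontal edge, and the right end of a lower horizontal edge. We view the monomial
$$y_1^{i_1}\cdots y_d^{i_d}\;\gamma\;y_1^{j_1}\cdots y_d^{j_d}$$
as $\gamma$ with $i_k$ dots at the vertex $k$ and $j_k$ dots at the vertex $k'$. As in \cite{Na1,CP}, it is called {\em regular} if all its dots are at distinguished ends. Thus a regular monomial is specified by $\gamma$ and the number of dots on each edge.

\begin{thm}[{\cite[Theorem 5.1]{CP}}]\label{thm:pbw}
For every $d\geq1$, the regular monomials form a basis of $\Pd$.
\end{thm}

We begin with spanning. Filter $\Pd$ by the spans of the words of degree at most $m$. Let $w_j$ be the class of $y_j$ in degree one of $\gr\Pd$, and let $R$ be the commutative subalgebra generated by the $w_j$. By (P.2)(c) and (P.7), we have $\sigma w_j\sigma^{-1}=w_{\sigma(j)}$ for $\sigma\in\mf S_d$. Conjugating (P.5)(b) and (P.8), and then (P.3) and (P.4), we obtain, for distinct $i,j,k$,
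\begin{equation}\label{eq:gr}
w_k\vep_{ij}=\vep_{ij}w_k,\qquad
w_i\vep_{ij}=w_j\vep_{ij},\qquad
\vep_{ij}w_i=\vep_{ij}w_j,\qquad
\vep_{ij}R\,\vep_{ij}=0.
\end{equation}

\begin{lemma}\label{lem:span}
The regular monomials span $\Pd$.
\end{lemma}

\begin{proof}
Let $S=\sum_{\sigma,r,\tau}R\,\sigma E_r\tau^{-1}R\subseteq\gr\Pd$. It contains $1$ and is stable under multiplication by $R$ and $\mf S_d$ on both sides. To prove that $S=\gr\Pd$, it therefore suffices to show that $\vep_{ij}fE\in S$, where $f$ is a monomial in the $w$'s and $E=\sigma E_r\sigma^{-1}$ is a product of elements $\vep_{kl}$ with disjoint pairs of indices. We use \eqref{eq:gr} in three cases.
\begin{enumerate}
\item Neither $i$ nor $j$ occurs in $E$. Write $f=f_1f_2$, where $f_2$ collects the powers of $w_i$ and $w_j$. Then $\vep_{ij}fE=f_1(\vep_{ij}E)f_2$, and $\vep_{ij}E$ is a conjugate of $E_{r+1}$.
\item The pair $\{i,j\}$ occurs in $E$. Then $\vep_{ij}fE=0$.
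\item Otherwise, after exchanging $i$ and $j$ if necessary, $E$ has a factor $\pm\vep_{jk}$ with $k\neq i$. Between $\vep_{ij}$ and $\vep_{jk}$ we may replace $w_i$ by $w_j$, and then $w_j$ by $w_k$. The resulting monomial $f'$ commutes with $\vep_{ij}$. So $\vep_{ij}fE=f'\vep_{ij}E=f's_{ik}E$ by \eqref{eq:three}.
\end{enumerate}
Thus $S=\gr\Pd$. By Lemma \ref{lem:diagram}, $S$ is spanned by the elements $f\gamma g$ with $f,g$ monomials. In such an element, a dot may be moved from one end of an edge to the other. This holds for $\gamma=E_r$ by \eqref{eq:gr}, and hence for $\gamma=\pm\sigma E_r\tau^{-1}$. So the classes of the regular monomials span $\gr\Pd$, and the lemma follows by induction on the degree.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pbw}]
Let $F=\sum_xc_xx$ be a linear combination of regular monomials with coefficients not all zero, and let $m$ be the largest degree of an $x$ with $c_x\neq0$. We show that $\psi\pi_m(F)\neq0$, so that $F\neq0$. If not, Lemma \ref{lem:trace} gives
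\begin{equation}\label{eq:top}
\sum_{\deg x=m}c_x\,x(T)=0\qquad\text{for all }t_1,\dots,t_n\in\C.
\end{equation}

The matrix entries of an operator on $V^{\otimes d}$ are indexed by labellings of the $2d$ vertices by elements of $I$. The upper labels give the row and the lower labels give the column. For a Brauer diagram $\delta$, the entry of $\psi(\delta)$ is $\pm1$ if every vertical edge of $\delta$ joins equal labels and every horizontal edge joins labels of the form $p,\bar p$. Otherwise it is $0$. This is clear from \eqref{eq:ops} for $\delta=E_r$, and multiplying by permutations only rearranges the labels and changes signs.

Fix a diagram $\gamma$ and number its edges $1,\dots,d$. Label the ends of the $p$-th edge by $p,p$ if it is vertical and by $p,\bar p$ if it is horizontal. Then $\gamma$ is the only diagram with a non-zero entry at this labelling. Since $T$ is diagonal and $t_{\bar p}=t_p$, this entry of \eqref{eq:top} reads
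$$\sum_x\pm\,c_x\,t_1^{k_1(x)}\cdots t_d^{k_d(x)}=0.$$
Here $x$ runs over the regular monomials of degree $m$ with diagram $\gamma$, and $k_p(x)$ is the number of dots on the $p$-th edge. Different $x$ give different monomials in the $t_p$, so all these $c_x$ vanish. As $\gamma$ was arbitrary, this contradicts the choice of $m$. Hence the regular monomials are linearly independent, and Lemma \ref{lem:span} completes the proof.
\end{proof}

\subsection{Consequences}
The proof shows that each non-zero element of $\Pd$ has a non-zero image under some $\psi\pi_m$. This gives the following strengthening of \cite[Theorem 5.5]{CP}.

\begin{cor}
For any fixed $n\geq d$, the algebra $\Pd$ acts faithfully on $\bigoplus_{m\geq0}V^{\otimes(m+d)}$. In particular, $\bigcap_{m\geq0}\operatorname{Ker}\pi_m=0$.
\end{cor}

\begin{rem}
Lemmas \ref{lem:eps}, \ref{lem:diagram} and \ref{lem:span} involve no division. So the regular monomials span the ring defined by (P.1)--(P.8) over $\Z$, and they are independent there because their images in $\Pd$ are. By base change, Theorem \ref{thm:pbw} holds over every commutative ring.
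\end{rem}

\end{document}
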